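\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Landauer-B\"uttiker formula and transfer matrices:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
A one-dimensional sample with Hamiltonian $-\Delta+v$ on $[0,L]$ is placed between two arbitrary
free fermionic reservoirs. Bruneau, Jak\v{s}i\'c and Pillet proved that, at almost every energy open
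in both reservoirs, the spectral density of the steady entropy flux tends to zero along a sequence
of lengths if and only if the norms of the transfer matrices diverge along that sequence. We obtain
their theorem from an exact expression for the transmission probability, familiar in the case of
ideal leads. Its proof takes one resolvent equation and one identity for real $2\times2$ matrices.
It also gives two-sided bounds for every $L$, on an explicit set of energies which does not depend
on $v$.
\end{quote}

\section{Introduction}

This note concerns the theorem of Bruneau, Jak\v{s}i\'c and Pillet \cite{BJP} on transport through
long one-dimensional samples in the electronic black box model. When a finite sample joins two
reservoirs with different temperatures or chemical potentials, a steady entropy flux sets in. The
Landauer-B\"uttiker formula, established in \cite{AJPP,N}, writes this flux as the integral of a
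spectral density. The theorem says that, as the sample grows, the density dies out at a given
energy exactly when the transfer matrices blow up at that energy. It thereby ties transport to the
Schr\"odinger conjecture on the boundedness of generalized eigenfunctions, which Avila disproved
\cite{Av}. See \cite{BJLP3} for a survey.

Our purpose is to give a simpler proof. The transmission probability is determined by a single
complex matrix element of the transfer matrix. Since the transfer matrix is real and has
determinant one, this single element controls its entire norm.

We first recall the model and then state the results.

\subsection{Setup}

The model is that of \cite{BJP}, and only its single particle description is needed. Let
$v:\zz_+=\{0,1,\ldots\}\to\rr$ be any potential. The sample has Hilbert space
$\fh_{\cS,L}=\ell^2(\{0,\ldots,L\})$, with standard basis $(\delta_x)$, and Hamiltonian
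\[
(h_{\cS,L}u)(x)=-u(x-1)-u(x+1)+v(x)u(x),
\]
where the terms $u(-1)$ and $u(L+1)$ are omitted. Each reservoir $a\in\{l,r\}$ is given by a
Hilbert space $\fh_a$, a self-adjoint operator $h_a$, possibly unbounded, and a non-zero vector
$\chi_a$, which may be assumed cyclic. These data are independent of $L$. On
$\fh_l\oplus\fh_{\cS,L}\oplus\fh_r$ we consider $h_{0,L}=h_l\oplus h_{\cS,L}\oplus h_r$ and
\[
h_L=h_{0,L}+|\chi_l\rangle\langle\delta_0|+|\delta_0\rangle\langle\chi_l|
+|\chi_r\rangle\langle\delta_L|+|\delta_L\rangle\langle\chi_r|.
\]
For $\Im z>0$ put
\[
F_a(z)=\langle\chi_a,(h_a-z)^{-1}\chi_a\rangle,\qquad
G_L(z)=\langle\delta_0,(h_L-z)^{-1}\delta_L\rangle.
\]
Let $\Sigma_{l\cap r}$ be the set of $E\in\rr$ at which both limits
$F_a(E+\ii0)=\lim_{\epsilon\downarrow0}F_a(E+\ii\epsilon)$ exist and lie in the open upper
half-plane. Up to a Lebesgue null set, this is the intersection of the essential supports of the
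absolutely continuous spectra of $h_l$ and $h_r$ (see \cite{J}).

The transmission probability $\cT_L(E)$ is the squared modulus of the off-diagonal entry of the
on-shell scattering matrix of the pair $(h_L,h_{0,L})$. By stationary scattering theory
(\cite[Chapter~5]{Y}, see also \cite[Section~2.1]{BJLP2}), it vanishes a.e.\ outside
$\Sigma_{l\cap r}$, and for a.e.\ $E\in\Sigma_{l\cap r}$,
\begin{equation}\label{stationary}
\cT_L(E)=4\,\Im F_l(E+\ii0)\,\Im F_r(E+\ii0)\,|G_L(E+\ii0)|^2.
\end{equation}
This standard formula holds for any finite sample and involves no transfer matrix. It is quoted in
\cite{BJP} as well, and it is the only outside result on which our proofs rest. We shall see that
$G_L(E+\ii0)$ exists at every point of $\Sigma_{l\cap r}$, and we use \eqref{stationary} to fix the
representative of the a.e.\ defined function $\cT_L$ on that set.

The reservoirs have inverse temperatures $\beta_a>0$ and chemical potentials $\mu_a\in\rr$. With
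\[
\xi_a(E)=\beta_a(E-\mu_a),\qquad \varrho_a(E)=\frac1{1+\e^{\xi_a(E)}},
\]
the spectral density of the entropy flux is
\begin{equation}\label{density}
\varsigma_L(E)=\cT_L(E)\,\bigl(\xi_r(E)-\xi_l(E)\bigr)\bigl(\varrho_l(E)-\varrho_r(E)\bigr).
\end{equation}
If $h_L$ has no singular continuous spectrum, the steady entropy flux equals
$(2\pi)^{-1}\int\varsigma_L(E)\,\mathrm{d}E$ \cite{AJPP}. That hypothesis serves only to interpret
$\varsigma_L$, and we do not make it.

\subsection{Results}

As in \cite{BJP}, the system is out of equilibrium: $(\beta_l,\mu_l)\neq(\beta_r,\mu_r)$. The affine
functions $\xi_l$ and $\xi_r$ are then distinct, so the set
\[
S=\{E\in\Sigma_{l\cap r}\,|\,\xi_l(E)\neq\xi_r(E)\}
\]
omits at most one point of $\Sigma_{l\cap r}$. The transfer matrix of the sample is
\[
T_L(z)=\begin{bmatrix}v(L)-z&-1\\1&0\end{bmatrix}\cdots
\begin{bmatrix}v(0)-z&-1\\1&0\end{bmatrix}.
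\]
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

\begin{theorem}\label{main}
For every $E\in S$ and every sequence of positive integers $L_k\uparrow\infty$,
\[
\lim_{k\to\infty}\varsigma_{L_k}(E)=0
\quad\Longleftrightarrow\quad
\lim_{k\to\infty}\|T_{L_k}(E)\|=\infty.
\]
\end{theorem}

This is Theorem~1.3 of \cite{BJP}, with its set of full measure in $\Sigma_{l\cap r}$ made explicit
and independent of $v$. For other representatives of the functions $\cT_L$, one removes from $S$ one
null set for each $L$. The remaining set still has full measure and still serves for all sequences
$(L_k)$.

The theorem will be read off from an identity. For $E\in\Sigma_{l\cap r}$ write
$F_a(E+\ii0)=p_a+\ii q_a$, with $p_a\in\rr$ and $q_a>0$, and set
\[
A_l(E)=\frac1{\sqrt{q_l}}\begin{bmatrix}1&0\\p_l&q_l\end{bmatrix},\qquad
A_r(E)=\frac1{\sqrt{q_r}}\begin{bmatrix}1&-p_r\\0&q_r\end{bmatrix}.
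\]
These matrices belong to $\mathrm{SL}(2,\rr)$ and depend neither on $L$ nor on $v$.

\begin{theorem}\label{key}
For every $E\in\Sigma_{l\cap r}$ and every $L$, the limit $G_L(E+\ii0)$ exists and
\begin{equation}\label{identity}
\cT_L(E)=\frac{4}{2+\|A_r(E)\,T_L(E)\,A_l(E)\|_2^2}.
\end{equation}
\end{theorem}

The identity also makes Theorem~\ref{main} quantitative. Let
\[
\kappa(E)=\prod_{a\in\{l,r\}}\frac{1+|F_a(E+\ii0)|^2}{\Im F_a(E+\ii0)}.
\]

\begin{corollary}\label{bounds}
For every $E\in\Sigma_{l\cap r}$ and every $L$,
\[
\frac1{\kappa(E)}\le\cT_L(E)\,\|T_L(E)\|^2\le4\kappa(E).
\]
In particular, $\log\varsigma_L(E)=-2\log\|T_L(E)\|+O(1)$ as $L\to\infty$, for every $E\in S$.
\end{corollary}

The only earlier proof of Theorem~\ref{main} that we know is the original one; the later papers
\cite{BJLP2,BJLP3} quote the result. That proof works with two $2\times2$ Green matrices, one for
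the isolated sample and one for the coupled system. After discarding the eigenvalues of all the
operators $h_{\cS,L}$, it relates these matrices to each other, and their graphs in $\mathbb{C}^4$ to
the graph of $T_L(E)$ \cite[Lemmas~2.1--2.3]{BJP}. It then draws an a priori bound on the coupled
Green matrix from the unitarity of the scattering matrix, and proves each implication by its own
argument with sequences of vectors. The proof below needs neither the resolvent of the isolated
sample, nor the graphs, nor unitarity, and it gives both implications at once.

Formulas like \eqref{identity} are classical for particular reservoirs, and both of our steps have
precedents. For ideal leads, \eqref{identity} is the usual transfer matrix expression of the Landauer
transmittance. See S\"ut\H{o} \cite[Section~3.4]{Su}, where the case $F_l=F_r=\ii$ appears, and
\cite[Eq.~(4.73)]{IKM} with the references given there. Its many-channel form is commonly
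attributed to Pichard. For harmonic chains between two baths with the same general self-energy,
Dhar \cite[Eqs.~(8)--(9)]{D} gives the analogue of our Lemma~\ref{green} in terms of determinants. For
purely imaginary self-energies, the resulting denominator appears as a sum of squares in the formula
of Casher and Lebowitz \cite{CL} (see \cite[Eq.~(12)]{D}). An energy-integrated estimate of the type
of Corollary~\ref{bounds} is announced in a footnote to Remark~6 in \cite[Section~1]{BJLP2}. What we
add is the observation that the matrices $A_{l/r}$ reduce an arbitrary pair of reservoirs to the
case $F_l=F_r=\ii$, so that the classical computation proves the theorem of \cite{BJP} in its full
generality.

\section{Proofs}

\subsection{Preliminaries}

We use two facts which are immediate from the definition of $T_L$. First, $T_L(z)$ is a polynomial
in $z$, and $T_L(E)\in\mathrm{SL}(2,\rr)$ for real $E$. Second, if
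\begin{equation}\label{recursion}
u(x+1)+u(x-1)=(v(x)-z)u(x),\qquad 0\le x\le L,
\end{equation}
then
\begin{equation}\label{propagation}
\begin{bmatrix}u(L+1)\\u(L)\end{bmatrix}=T_L(z)\begin{bmatrix}u(0)\\u(-1)\end{bmatrix}.
\end{equation}

\subsection{Green's function and transfer matrix}

For $\Im z>0$ define the number
\[
D_L(z)=\begin{bmatrix}1&-F_r(z)\end{bmatrix}T_L(z)\begin{bmatrix}1\\F_l(z)\end{bmatrix}.
\]

\begin{lemma}\label{green}
For $\Im z>0$, $D_L(z)\,G_L(z)=1$.
\end{lemma}

\begin{proof}
Write $(h_L-z)^{-1}\delta_L=\phi_l\oplus u\oplus\phi_r$, so that $u(0)=G_L(z)$. The two reservoir
components of the equation $(h_L-z)(\phi_l\oplus u\oplus\phi_r)=\delta_L$ give
\[
\phi_l=-u(0)(h_l-z)^{-1}\chi_l,\qquad \phi_r=-u(L)(h_r-z)^{-1}\chi_r.
\]
The sample component therefore reads
\[
(h_{\cS,L}-z)u=F_l(z)u(0)\,\delta_0+\bigl(1+F_r(z)u(L)\bigr)\delta_L.
\]
This is \eqref{recursion}, once we put $u(-1)=F_l(z)u(0)$ and $u(L+1)=1+F_r(z)u(L)$. By
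\eqref{propagation},
\[
1=u(L+1)-F_r(z)u(L)=D_L(z)\,u(0).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{key}}

\begin{proof}[Proof of Theorem~\ref{key}]
Fix $E\in\Sigma_{l\cap r}$ and let
\[
M=A_r(E)\,T_L(E)\,A_l(E)=\begin{bmatrix}a&b\\c&d\end{bmatrix}\in\mathrm{SL}(2,\rr).
\]
By the definition of $A_{l/r}$,
\[
\begin{bmatrix}1\\F_l(E+\ii0)\end{bmatrix}=\sqrt{q_l}\,A_l(E)\begin{bmatrix}1\\\ii\end{bmatrix},
\qquad
\begin{bmatrix}1&-F_r(E+\ii0)\end{bmatrix}=\sqrt{q_r}\,\begin{bmatrix}1&-\ii\end{bmatrix}A_r(E).
\]
Hence $D_L(E+\ii0)$ exists and equals $\sqrt{q_lq_r}\,\bigl((a+d)+\ii(b-c)\bigr)$. Since $M$ is real
and $ad-bc=1$,
\[
\frac{|D_L(E+\ii0)|^2}{q_lq_r}=(a+d)^2+(b-c)^2=2+\|M\|_2^2.
\]
In particular $D_L(E+\ii0)\neq0$. By Lemma~\ref{green}, $G_L(E+\ii0)$ exists and equals
$1/D_L(E+\ii0)$. Substituting this into \eqref{stationary} gives \eqref{identity}.
\end{proof}

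\begin{proof}[Proof of Theorem~\ref{main}]
Fix $E\in S$. Since $\xi\mapsto(1+\e^\xi)^{-1}$ is strictly decreasing, \eqref{density} shows that
$\varsigma_L(E)$ is $\cT_L(E)$ times a strictly positive number independent of $L$. By
\eqref{identity}, $\varsigma_{L_k}(E)\to0$ if and only if
$\|A_r(E)T_{L_k}(E)A_l(E)\|_2\to\infty$. As $A_l(E)$ and $A_r(E)$ are fixed invertible matrices, this
happens if and only if $\|T_{L_k}(E)\|\to\infty$.
\end{proof}

\subsection{Proof of Corollary \ref{bounds}}

We keep the notation $M=A_rT_LA_l$ and omit the argument $E$. Since $\det M=1$ we have $\|M\|\ge1$,
and so $\|M\|^2\le2+\|M\|_2^2\le4\|M\|^2$. Thus \eqref{identity} gives
\[
1\le\cT_L\,\|M\|^2\le4.
\]
A matrix in $\mathrm{SL}(2,\rr)$ has the same Hilbert-Schmidt norm as its inverse, and
$\|A_l\|_2^2\,\|A_r\|_2^2=\kappa$. Therefore
\[
\kappa^{-1}\|M\|^2\le\|T_L\|^2\le\kappa\|M\|^2.
\]
The two displays yield the stated bounds. The last assertion follows from \eqref{density} by taking
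logarithms.\qed

\end{document}
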